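# Sharp conditions for boundedness, smoothing and uniqueness in a conservative relaxed cross diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the system $\partial_tu_i=\Delta(a_i(\tilde u)u_i)$, $\tilde u_i-\delta_i\Delta\tilde u_i=u_i$, $i=1,\dots,I$, in a bounded domain of $\mathbb R^N$, with continuous positive $a_i$ of arbitrary growth. If the $a_i$ are bounded away from zero, we obtain a global solution for all nonnegative measure data. For positive times it obeys bounds that depend on the data only through the mass and are uniform as $t\to\infty$. More generally, we find the optimal decay of the $a_i$ at infinity compatible with boundedness, and, for $N\ge3$, with the smoothing of measures. Among Hölder continuous nonlinearities, we prove that Osgood's condition is the exact criterion for uniqueness.

## 1. Introduction

In the cross diffusion models that go back to Shigesada, Kawasaki and Teramoto [14], the motility of each species depends on all the densities. Bendahmane, Lepoutre, Marrocco and Perthame [1] proposed to let it depend on local averages of the densities instead:

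$$
\begin{cases}
\partial_tu_i-\Delta[a_i(\tilde u)u_i]=0,\qquad \tilde u_i-\delta_i\Delta\tilde u_i=u_i&\text{in }(0,\infty)\times\Omega,\\
\partial_n[a_i(\tilde u)u_i]=\partial_n\tilde u_i=0&\text{on }(0,\infty)\times\partial\Omega,\\
u_i(0)=u_i^0,& i=1,\dots,I,
\end{cases}
\tag{1.1}
$$

where $\delta_i>0$.

The reference result is due to Lepoutre, Pierre and Rolland [10, Theorem 1.1]. Suppose that the $a_i$ are continuous, $\inf a_i>0$ and $0\le u_i^0\in L^\infty(\Omega)$. Then there is a nonnegative global solution of $u_i-\Delta\int_0^ta_i(\tilde u)u_i=u_i^0$ with Neumann conditions. On bounded time intervals, $\tilde u$ is Hölder continuous, $u_i\in L^p$ and $\int_0^ta_i(\tilde u)u_i\in L^p_tW^{2,p}_x$ for all $p<\infty$. The solution is strong and unique if the $a_i$ are locally Lipschitz. The bounds of [10] grow with time and depend on $\|u^0\|_\infty$. Uniqueness without the Lipschitz condition is left open there.

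For $I=1$, (1.1) is the chemotaxis model with local sensing. Much has since been proved about it for smooth $a$ and bounded data.

- For $N=2$, Fujie and Jiang showed that solutions are bounded in time for decreasing $a$ with subexponential decay, and may be unbounded for $a(s)=e^{-s}$ [5, 6].
- For $N\ge3$, Jiang and Laurençot [7] proved boundedness for nonincreasing $a$ with $s^{-k}\lesssim a(s)\lesssim s^{-l}$ at infinity, $k<\frac N{N-2}$ and $k-l<\frac2{N-2}$. Nonmonotone motilities are treated by Xiao and Jiang [15]. The question whether the exponent $\frac N{N-2}$ is optimal is raised in [9].
- Boundedness when $\limsup_{s\to\infty}a(s)=\infty$ is proved in [8].

These proofs use either an upper bound on $a$ or comparison arguments for a single equation. Here we treat any number of species, and our hypotheses for existence and boundedness are only continuity and a lower bound.

We now set the notation. The open set $\Omega\subset\mathbb R^N$ is bounded, connected and of class $C^2$, and $Q_T=(0,T)\times\Omega$. Hölder spaces on cylinders refer to the parabolic distance, and $\mathbb R^I$ carries the maximum norm. We denote by $\mathcal M_+$ the finite nonnegative measures on $\overline\Omega$, with the weak-$*$ topology. We write $J_\delta=(1-\delta\Delta)^{-1}$ for the Neumann resolvent, so that $\tilde u_i=J_{\delta_i}u_i$. The space

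$$\mathcal D=\Big\{\zeta\in\bigcap_{p<\infty}W^{2,p}(\Omega):\ \Delta\zeta\in C(\overline\Omega),\ \partial_n\zeta=0\Big\}$$

is dense in $C(\overline\Omega)$.

A *solution* with datum $u^0\in\mathcal M_+^I$ is a continuous map $u:[0,\infty)\to\mathcal M_+^I$ with $u(0)=u^0$ such that, for all $0<s<t$, we have $u_i\in L^2((s,t)\times\Omega)$, $\tilde u_i\in L^\infty((s,t)\times\Omega)$ and

$$\int\zeta\,du_i(t)-\int\zeta\,du_i(s)=\int_s^t\!\!\int_\Omega a_i(\tilde u)u_i\,\Delta\zeta\qquad\forall\zeta\in\mathcal D.\tag{1.2}$$

The solutions of [10] are of this kind. Taking $\zeta=1$ shows that each mass is conserved.

Throughout the paper we assume that

$$a_i:[0,\infty)^I\to(0,\infty)\ \text{ is continuous},\tag{1.3}$$

and we set

$$\gamma(s)=\min_i\min_{[0,s]^I}a_i,\qquad G(s)=\max_i\max_{[0,s]^I}a_i.$$

For $N\ge3$ we consider the two conditions

$$\lim_{s\to\infty}s^{N/(N-2)}\gamma(s)=\infty,\tag{H1}$$

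$$\int_1^\infty\frac{ds}{s^{N/(N-2)}\gamma(s)}<\infty.\tag{H2}$$

For $N=2$, both conditions mean that $e^{\chi s}\gamma(s)\to\infty$ for every $\chi>0$. For $N=1$, both are void. Since $\gamma$ is nonincreasing, (H2) implies (H1).

Both conditions hold under the assumption $\inf a_i>0$ of [10]. If $a_i(r)\ge c(1+|r|)^{-k}$ and $N\geq 3$, then (H1) holds for $k<\frac N{N-2}$ and (H2) holds for $k<\frac2{N-2}$.

**Theorem 1.1.** *Assume (1.3). Let $u^0\in\mathcal M_+^I$ have total mass at most $m$, and put $K=\|\tilde u^0\|_\infty\in[0,\infty]$. The constants below depend only on $\Omega$, $m$, the $\delta_i$, the $a_i$ and their subscripts.*

*(i) If $K<\infty$, a solution exists, and every solution satisfies $\|\tilde u(t)\|_\infty\le C(1+K+t)$.*

*(ii) If $K<\infty$ and (H1) holds, every solution satisfies*

$$\sup_{t\ge0}\|\tilde u(t)\|_\infty\le C(1+K),\qquad \sup_{t\ge C(1+K)}\|\tilde u(t)\|_\infty\le C.$$

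*(iii) If (H2) holds, a solution exists for every $u^0\in\mathcal M_+^I$, and every solution satisfies*

$$\sup_{t\ge\tau}\|\tilde u(t)\|_\infty\le C_\tau\qquad\forall\tau>0.$$

*(iv) Let a solution satisfy $\|\tilde u\|_\infty\le R$ on $[t-2\tau,t]\subset[0,\infty)$, and let $Q=(t-\tau,t)\times\Omega$. Then, for some $\alpha=\alpha_{R,\tau}>0$ and all $p<\infty$,*

$$\|\tilde u\|_{C^\alpha(Q)}+\|u\|_{L^p(Q)}\le C_{R,\tau,p}.$$

*If the $a_i$ are locally Hölder continuous, $p=\infty$ is allowed. If $u^0\in L^\infty(\Omega)^I$, the corresponding norms are also finite on every $Q_T$.*

By (iv), the time-independent bounds of (ii) and (iii) pass from $\tilde u$ to $u$. Already for $I=1$, part (ii) removes the upper bound and the restriction $k-l<\frac2{N-2}$ from [7].

By a *modulus* we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. It is an *Osgood modulus* if $\int_0^1dr/\omega(r)=\infty$.

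**Theorem 1.2.** *Assume (1.3). Suppose that on each bounded set the $a_i$ are Hölder continuous and admit an Osgood modulus of continuity. If $\tilde u^0$ is Hölder continuous on $\overline\Omega$, the solution is unique.*

This applies, for instance, to log-Lipschitz $a_i$. It covers data in $L^p$ with $p>N/2$ when $N\ge2$, and all measures when $N=1$.

The next theorem shows that the hypotheses on the $a_i$ are sharp.

**Theorem 1.3.** *Let the $\delta_i>0$ be arbitrary.*

*(a) Let $\Omega$ be the unit ball, $N\ge2$, $I=3$ and $\chi>0$. There are bounded $a_i\in C^\infty$ with*

$$\gamma(s)\ge c(1+s)^{-N/(N-2)}\ \ (N\ge3),\qquad\gamma(s)\ge ce^{-\chi s}\ \ (N=2),$$

*and a smooth positive solution with $\|\tilde u(t)\|_\infty\ge ct$, for some $c>0$.*

*(b) Let $N\ge3$, $I=1$, and let $a_1$ be nonincreasing and satisfy (1.3). If (H2) fails, there is no solution whose datum is a Dirac mass at a point of $\Omega$.*

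*(c) Let $I=2$, and let $\omega$ be a modulus which is not Osgood. On any $\Omega$, there are Hölder continuous $a_i$ with values in $[\frac12,\frac32]$ and modulus of continuity $C\omega$, and a positive datum in $\mathcal D^2$, for which (1.1) has a continuum of bounded solutions.*

Theorems 1.2 and 1.3(c) answer the uniqueness question of [10]. Part (a) also shows that the linear growth in Theorem 1.1(i) is attained.

Several ingredients come from earlier work. Passing to an equation for a potential of $u$ is the starting point of both [10] and [5]. From [10] we also take the splitting of $\int a_iu_i$ according to the size of the potential, and the use of the Krylov–Safonov estimate. Evolution operators are used for regularity in [7]. Monotonicity in time is exploited for bounded rough coefficients in [2], and conditions of Osgood type appear for other nonlinear Fokker–Planck equations in [13]. The main new estimates are Lemmas 3.2 and 3.3.

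Section 2 collects the linear tools. Section 3 proves the bounds on $\tilde u$. Section 4 completes the proof of Theorem 1.1. Uniqueness is proved in Section 5, and the counterexamples are built in Section 6.

## 2. Potentials and linear equations

We write $\langle\mu\rangle=\mu(\overline\Omega)/|\Omega|$. The Neumann heat kernel $p_t(x,y)$ is symmetric, nonnegative and of integral one. It satisfies (see [3])

$$p_t(x,y)\le Ct^{-N/2}e^{-c|x-y|^2/t}\ \ (t\le1),\qquad \big|p_t-|\Omega|^{-1}\big|\le Ce^{-ct}\ \ (t\ge1).\tag{2.1}$$

Let $P$ be the operator with kernel

$$\Pi=c_0+\int_0^\infty(p_t-|\Omega|^{-1})\,dt,$$

where the constant $c_0$ is so large that $\Pi\ge1+\int_0^1p_t\,dt$. Then $-\Delta P\mu=\mu-\langle\mu\rangle$ with Neumann conditions.

Both $\Pi$ and the kernel $\delta^{-1}\int_0^\infty e^{-t/\delta}p_t\,dt$ of $J_\delta$ are comparable to $1+\int_0^1p_t\,dt$. Hence, for some $\kappa\ge1$,

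$$\kappa^{-1}P\mu\le J_{\delta_i}\mu\le\kappa P\mu\qquad\forall\mu\in\mathcal M_+,\quad i=1,\dots,I.\tag{2.2}$$

The operators $P$ and $J_\delta$ commute. They map $C(\overline\Omega)$ into $\mathcal D$, and $L^\infty$ boundedly into the Lipschitz functions. Moreover,

$$J_\delta\mu=\langle\mu\rangle+\delta^{-1}(P\mu-J_\delta P\mu).\tag{2.3}$$

On compact subsets of $\Omega\times\Omega$, $\Pi$ differs from the Newtonian kernel by a bounded function. Since $\Pi\geq1$, on such sets

$$\Pi(x,y)\ge c|x-y|^{2-N}\ \ (N\ge3),\qquad\Pi(x,y)\ge c\big(1+\big|\log|x-y|\big|\big)\ \ (N=2).\tag{2.4}$$

**Lemma 2.1.** *There are $C,c>0$, depending only on $\Omega$ and $m$, with the following property. Put $\rho(r)=(1+r)^{-2/(N-2)}$ if $N\ge3$, and $\rho(r)=e^{-cr}$ if $N\le2$. If $\mu\in\mathcal M_+$ has mass at most $m$, $r>0$ and $E=\{P\mu>r/2\}$, then*

$$\sup P\mathbf 1_E+\int_EP\mu\le C\rho(r).$$

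**Proof.** For $N=1$ the kernel $\Pi$ is bounded, so $E$ is empty for large $r$. For $N\ge2$, (2.1) gives

$$P\mathbf 1_E\le C|E|+\int_0^1\min(1,C|E|t^{-N/2})\,dt\le\begin{cases}C|E|^{2/N},&N\ge3,\\ C|E|\log(e|\Omega|/|E|),&N=2.\end{cases}$$

By the symmetry of $\Pi$,

$$\frac r2|E|\le\int_EP\mu=\int P\mathbf 1_E\,d\mu\le m\sup P\mathbf 1_E.$$

Thus $|E|\le Cr^{-N/(N-2)}$ if $N\ge3$, and $|E|\le Ce^{-r/C}$ if $N=2$. We insert this, together with $|E|\le|\Omega|$, back into the two displays. ∎

Next, let $A$ be measurable on $Q_T$ with $0<\underline a\le A\le\overline a$. We consider the problem

$$\partial_tw-A\Delta w=f,\qquad w(0)=w^0,\tag{2.5}$$

in the space $\mathcal W=\{w\in H^1(0,T;L^2)\cap L^2(0,T;H^2):\partial_nw=0\}$.

**Lemma 2.2.** *For $f\in L^2(Q_T)$ and $w^0\in H^1(\Omega)$, problem (2.5) has a unique solution in $\mathcal W$, and*

$$\|\Delta w\|_{L^2(Q_T)}\le C(\underline a)\big(\|\nabla w^0\|_2+\|f\|_{L^2(Q_T)}\big).\tag{2.6}$$

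*The following estimates hold, with constants depending on $\Omega,T,\underline a,\overline a$.*

*(a) $\|w(t)\|_\infty\le\|w^0\|_\infty+\int_0^t\|f(s)\|_\infty\,ds$.*

*(b) If $w^0=0$, then $\|w\|_{C^\alpha(Q_T)}\le C\|f\|_\infty$ for some $\alpha\in(0,1)$.*

*(c) If $w^0=0$, $A\in C(\overline{Q_T})$ and $2\le p<\infty$, then $\|w\|_{L^p(0,T;W^{2,p})}\le C\|f\|_{L^p(Q_T)}$. Here $C$ also depends on $p$ and on the modulus of continuity of $A$.*

*(d) If $A,f\in C^\theta(Q_T)$ for some $\theta\in(0,1)$ and $w^0\in C(\overline\Omega)$, then for all $z\in\mathcal D$ and $t\in(0,T]$,*

$$\|\Delta w(t)\|_\infty\le C\big(t^{-1}\|w^0-z\|_\infty+\|z\|_\infty+\|\Delta z\|_\infty+\|f\|_{C^\theta}\big).$$

*Here $C$ also depends on $\theta$ and $\|A\|_{C^\theta}$.*

**Proof.** These facts are classical. Multiplying by $-\Delta w$ gives (2.6). This yields uniqueness and, by the method of continuity, existence. It also shows that $w$ is stable under a.e. convergence of $A$ within $[\underline a,\overline a]$ and under convergence of $(f,w^0)$ in $L^2\times H^1$.

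It therefore suffices to know (a) and (b) for regular data. There (a) is the maximum principle, and (b) is the Krylov–Safonov estimate with Neumann conditions; see [10, Lemma 4.2] and [11, Chapter VII]. Statement (c) is maximal $L^p$-regularity [4].

For (d), the operators $A(t,\cdot)\Delta$ are sectorial in $C(\overline\Omega)$ with common dense domain $\mathcal D$ [12, §3.1.5], and they are Hölder continuous in $t$. By the Sobolevskii–Tanabe theory [12, §6.1], their evolution operator from time $0$ to time $t$ maps $C(\overline\Omega)$ into $\mathcal D$ with norm at most $C/t$. By the same theory, the solution with data $(z,f)$ is bounded in $C([0,T];\mathcal D)$ by $C(\|z\|_{\mathcal D}+\|f\|_{C^\theta})$. This gives (d) for $w^0\in\mathcal D$. The general case follows by density and (a). ∎

## 3. $L^\infty$-estimates of $\tilde u$

The aim of this section is the following a priori result.

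**Proposition 3.1.** *Every solution satisfies the estimates in Theorem 1.1(i)–(iii), under the respective hypotheses. The constants depend on the $a_i$ only through an upper bound for the function $G$ and a lower bound for the function $\gamma$.*

Let $u$ be a solution of total mass at most $m$. We set

$$U=\sum_iu_i,\qquad B=\sum_ia_i(\tilde u)u_i,\qquad\phi_i=Pu_i,\qquad\phi=PU,\qquad\beta(s,t)=\int_s^t\langle B\rangle.$$

By (2.2), $\tilde u_i\le\kappa\phi$, and $Y(t):=\|\phi(t)\|_\infty$ is comparable to $\|\tilde u(t)\|_\infty$.

Taking $\zeta=P\eta$ with $\eta\in C(\overline\Omega)$ in (1.2), we get, for $0<s<t$,

$$\phi_i(t)+\int_s^ta_i(\tilde u)u_i=\phi_i(s)+\int_s^t\langle a_i(\tilde u)u_i\rangle.\tag{3.1}$$

Summing over $i$ gives

$$\phi(t)+\int_s^tB=\phi(s)+\beta(s,t).\tag{3.2}$$

Both terms on the left are nonnegative. This is enough to bound $\beta$ in terms of the mass.

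**Lemma 3.2.** *For each $\varepsilon\in(0,1]$ there is $C_\varepsilon$, depending only on $\varepsilon,\Omega,\kappa,m$ and $G$, such that*

$$\beta(s,t)\le\varepsilon+C_\varepsilon(t-s)\qquad\text{for }0<s<t.$$

**Proof.** By Lemma 2.1 we can choose $R\ge1$, independent of $s$, such that $E=\{\phi(s)>R\}$ satisfies

$$|E|\le\int_E\phi(s)\le\varepsilon|\Omega|/4.$$

Suppose that $\beta(s,t)=\varepsilon$. On $E$, (3.2) gives $\int_s^tB\le\phi(s)+1$. Outside $E$, it gives $\phi\le R+1$ throughout $[s,t]$, so that $B\le G(\kappa(R+1))\,U$ there. Therefore

$$\varepsilon|\Omega|=\int_\Omega\int_s^tB\le\frac{\varepsilon|\Omega|}2+m\,G(\kappa(R+1))\,(t-s).$$

This forces $t-s\ge h:=\varepsilon|\Omega|/\big(2mG(\kappa(R+1))\big)$. Since $\beta(s,\cdot)$ is continuous, $\beta\le\varepsilon$ on every interval of length at most $h$. We conclude by adding over consecutive intervals. ∎

In particular $B\in L^1(Q_T)$. By the continuity of $u$ at $t=0$, relations (1.2), (3.1), (3.2) and Lemma 3.2 remain true for $s=0$. Thus there is $\Lambda\ge1$ such that, for $0\le s\le t$,

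$$\beta(s,t)\le\Lambda(1+t-s),\qquad Y(t)\le Y(s)+\Lambda(1+t-s).\tag{3.3}$$

The next lemma forces $Y$ to decrease when it is large. Put

$$g(r)=1/\gamma(\kappa r),\qquad F(r)=g(r)\rho(r).$$

The function $g$ is continuous and nondecreasing.

**Lemma 3.3.** *Let $s\ge0$ and $T>0$. If $Y(s)\le M$ and $\Lambda(1+T)\le M$, then*

$$Y(s+T)\le\Lambda(1+T)+C\Big(1+\frac1T\Big)\Big(1+\int_1^{4M}F(r)\frac{dr}r\Big)+\frac CT\int_0^MF(r)\,dr.\tag{3.4}$$

**Proof.** Let $\Gamma(r)=\int_0^rg$. For a.e. $x$, the function $\phi(\cdot,x)$ is absolutely continuous, with $\partial_t\phi=\langle B\rangle-B$. Since $a_i(\tilde u)\ge1/g(\phi)$,

$$U\le g(\phi)B=\langle B\rangle g(\phi)-\partial_t\Gamma(\phi).$$

We integrate over $(s,s+T)$, drop the term $-\Gamma(\phi(s+T))\le0$, and apply the positive operator $P$. As $PU=\phi$, this gives

$$\int_s^{s+T}\phi\,dt\le\int_s^{s+T}\langle B\rangle\,P[g(\phi)]\,dt+P[\Gamma(\phi(s))].\tag{3.5}$$

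By (3.2) and (3.3), the left side is at least $T\,[\phi(s+T)-\Lambda(1+T)]$.

For the last term, we write $\Gamma(\phi(s))=\int_0^Mg(r)\mathbf 1_{\{\phi(s)>r\}}\,dr$. Lemma 2.1 then gives

$$P[\Gamma(\phi(s))]\le C\int_0^MF.$$

By (3.3), $\phi\le2M$ on $[s,s+T]$. Also $g(\phi)\le2\int_\phi^{2\phi}g(r)\,dr/r$, because $g$ is nondecreasing. Hence

$$g(\phi)\le g(1)+2\int_1^{4M}g(r)\mathbf 1_{\{\phi>r/2\}}\frac{dr}r.$$

Applying Lemma 2.1 at each time, we find

$$P[g(\phi)]\le C\Big(1+\int_1^{4M}F(r)\frac{dr}r\Big).$$

We insert these bounds in (3.5), use $\beta(s,s+T)\le\Lambda(1+T)$, and divide by $T$. ∎

**Proof of Proposition 3.1.** Estimate (i) follows from (3.3). If $N=1$, then $Y\le Cm$ and nothing remains to prove. Let $N\ge2$.

*Estimate (ii).* Under (H1) we have $F(r)=o(r)$ as $r\to\infty$. Take $M\ge8\Lambda$ and $T=M/(8\Lambda)$ in (3.4). The first term is at most $M/4$, and the other two are $o(M)$. So there is $M_*\ge8\Lambda$ such that, for $M\ge M_*$,

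$$Y(s)\le M\quad\Longrightarrow\quad Y\Big(s+\frac M{8\Lambda}\Big)\le\frac M2.$$

By (3.3), $Y\le2M$ between these two times. Iterating with the same $M$ gives

$$M\ge M_*,\quad Y(s)\le M\quad\Longrightarrow\quad Y\le2M\ \text{ on }[s,\infty).\tag{3.6}$$

The choice $M=\max(Y(0),M_*)$ proves the first bound in (ii). Iterating instead with $M,M/2,M/4,\dots$, we find a time at most $M/(4\Lambda)$ at which $Y\le M_*$. Then (3.6) gives the second bound.

*Estimate (iii).* Under (H2) we have $\int_1^\infty F(r)\,dr/r<\infty$. For $T\le1$ and $M\ge M_*$, (3.4) becomes

$$Y(s+T)\le\frac M4+\frac{C_1}T\Big(1+\int_1^MF\Big).$$

Put

$$T_j=4C_12^{-j}\Big(1+\int_1^{2^j}F\Big).$$

Then $Y(s)\le2^j$ implies $Y(s+T_j)\le2^{j-1}$, provided that $2^j\ge M_*$ and $T_j\le1$. Since $\sum_{2^j\ge r}2^{-j}\le2/r$,

$$\sum_{j\ge0}T_j\le8C_1\Big(1+\int_1^\infty F(r)\frac{dr}r\Big)<\infty.$$

Given $\tau\in(0,1]$, choose $j_0$ with $2^{j_0}\ge M_*$ and $\sum_{j>j_0}T_j\le\tau/2$. By the definition of a solution, $Y(s)<\infty$ for some $s<\tau/2$. After finitely many steps we reach a time at most $\tau$ at which $Y\le2^{j_0}$. By (3.6), $Y\le2^{j_0+1}$ on $[\tau,\infty)$. ∎

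## 4. Proof of regularity and existence in Theorem 1.1

Let $u$ be a solution with $Y\le M$ on $[0,T]$. Then $A_i:=a_i(\tilde u)$ lies between $\gamma(\kappa M)$ and $G(\kappa M)$. Set

$$\psi_i(t)=\phi_i(0)-\int_0^tA_iu_i.$$

By (3.1), $\psi_i-\phi_i$ depends only on $t$, and $|\psi_i|\le M+\Lambda(1+T)$. Using (2.3), we obtain

$$u_i=\langle u_i^0\rangle-\Delta\psi_i,\qquad\tilde u_i=\langle u_i^0\rangle+\delta_i^{-1}(\psi_i-J_{\delta_i}\psi_i),\tag{4.1}$$

$$\partial_t\psi_i-A_i\Delta\psi_i=-\langle u_i^0\rangle A_i.\tag{4.2}$$

On each interval $(s,T)$ with $s>0$, the function $\psi_i$ has the regularity of $\mathcal W$. For a.e. $s$ we have $\|\nabla\psi_i(s)\|_2^2\le\int_\Omega\phi_i(s)u_i(s)\le mM$. Applying (2.6) on $(s,T)$ and letting $s\to0$ gives

$$\|u_i\|_{L^2(Q_T)}\le C_{M,T}.\tag{4.3}$$

Hence $\psi_i\in\mathcal W$, and Lemma 2.2 applies to (4.2).

**Proposition 4.1.** *The estimate in Theorem 1.1(iv) holds, including the case $p=\infty$ for locally Hölder $a_i$.*

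**Proof.** After a translation, the time interval is $[0,2\tau]$. The function $t\psi_i$ solves (2.5) with zero datum and bounded right-hand side. By Lemma 2.2(b), $\psi_i$ is bounded in $C^\alpha$ on $[\tau/2,2\tau]\times\overline\Omega$. By (4.1), so is $\tilde u_i$.

This controls the modulus of continuity of $A_i$ on that cylinder. Lemma 2.2(c), applied to $(t-\tau/2)\psi_i$ from time $\tau/2$, bounds $\Delta\psi_i$, and hence $u_i$, in $L^p((\tau,2\tau)\times\Omega)$.

If the $a_i$ are locally Hölder, then $A_i$ is bounded in a Hölder space. Lemma 2.2(d), with initial time $\tau/2$ and $z=0$, gives the bound for $p=\infty$. ∎

We now examine the behaviour near $t=0$.

**Proposition 4.2.** *Let $\tilde u^0$ be Hölder continuous, let $u$ be a solution, and let $T>0$. Then $\tilde u$ is Hölder continuous on $\overline{Q_T}$. If the $a_i$ are locally Hölder, there are $C$ and $\nu>0$, depending also on $u^0$ and $T$, such that*

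$$\|u(t)\|_\infty\le Ct^{\nu-1}\qquad\text{for }0<t\le T.\tag{4.4}$$

*If $u^0$ is bounded, then $u_i\in L^p(Q_T)$ for all $p<\infty$, and also for $p=\infty$ when the $a_i$ are locally Hölder.*

**Proof.** By (3.3), $Y$ is bounded on $[0,T]$. By (2.3), $\phi_i^0:=Pu_i^0$ is Hölder continuous, say with exponent $2\nu\le1$. Then (2.1) gives $\|\phi_i^0-e^{t\Delta}\phi_i^0\|_\infty\le Ct^\nu$ for all $t>0$. Consequently $z_h=J_h\phi_i^0\in\mathcal D$ satisfies

$$\phi_i^0-z_h=-h\Delta z_h=h\big(J_hu_i^0-\langle u_i^0\rangle\big),\qquad\|\phi_i^0-z_h\|_\infty\le Ch^\nu.\tag{4.5}$$

For $h\le1$, let $w_h$ solve the linear equation (4.2) with datum $z_h$. Lemma 2.2(a) gives $\|\psi_i-w_h\|_\infty\le Ch^\nu$. Lemma 2.2(b) applied to $w_h-z_h$, together with elliptic regularity for $z_h$, gives $\|w_h\|_{C^\alpha}\le Ch^{\nu-1}$.

At two points at parabolic distance $d\le1$, the values of $\psi_i$ therefore differ by at most $C(h^\nu+h^{\nu-1}d^\alpha)$. The choice $h=d^\alpha$ shows that $\psi_i$, and hence $\tilde u_i$, belongs to $C^{\alpha\nu}(Q_T)$.

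If the $a_i$ are locally Hölder, we apply Lemma 2.2(d) with $z=z_t$. With (4.5), this gives

$$\|u_i(t)\|_\infty\le C\big(1+\|J_tu_i^0\|_\infty\big)\le Ct^{\nu-1}.$$

The middle expression is bounded when $u^0$ is bounded.

Finally, if $u^0$ is bounded, then $\phi_i^0-\psi_i=\int_0^tA_iu_i$ solves (2.5) with zero datum and $f=A_iu_i^0$. Since $A_i$ is continuous on $\overline{Q_T}$, Lemma 2.2(c) gives $u_i\in L^p(Q_T)$ for all $p<\infty$. ∎

**Proof of existence in Theorem 1.1.** Suppose that $K<\infty$ or that (H2) holds. Put

$$a_i^n=\max(a_i,1/n),\qquad u^{0,n}=e^{\Delta/n}u^0.$$

These data are bounded, have the same masses as $u^0$, and converge to $u^0$ in $\mathcal M_+^I$. They also satisfy $\|\tilde u^{0,n}\|_\infty\le K$. Let $u^n$ be a corresponding solution given by [10, Theorem 1.1].

We have $\gamma^n\ge\gamma$ and $G^n\le\max(G,1)$, so the estimates of Section 3 are uniform in $n$. Thus $\tilde u^n$ is uniformly bounded on compact subsets of $(0,\infty)\times\overline\Omega$. On each such set, $a_i^n(\tilde u^n)=a_i(\tilde u^n)$ for large $n$. By Proposition 4.1, $\tilde u^n$ is bounded there in a Hölder space and $u^n$ is bounded in $L^2$.

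Moreover, Lemma 3.2 gives, for $0\le s<t$, $\zeta\in\mathcal D$ and every $\varepsilon\in(0,1]$,

$$\Big|\int\zeta\,du_i^n(t)-\int\zeta\,du_i^n(s)\Big|\le|\Omega|\,\|\Delta\zeta\|_\infty\big(\varepsilon+C_\varepsilon(t-s)\big).$$

So the $u^n$ are equicontinuous from $[0,\infty)$ into $\mathcal M_+^I$, including at $t=0$. A subsequence converges at every time to a continuous map $u$ with $u(0)=u^0$.

Locally in $(0,\infty)\times\overline\Omega$, we then have $u^n\to u$ weakly in $L^2$ and $\tilde u^n\to\tilde u$ uniformly. We can therefore pass to the limit in (1.2). Together with Propositions 3.1, 4.1 and 4.2, this proves Theorem 1.1. ∎

**Remark 4.3.** Since $\Pi\ge1$, (2.2) gives $\tilde u_j\ge r_j^*:=\kappa^{-1}u_j^0(\overline\Omega)$. If all the masses are positive, it is therefore enough that the $a_i$ be continuous and positive on $(0,\infty)^I$: one replaces each argument $r_j$ by $\max(r_j,r_j^*)$. The constants then depend also on the $r_j^*$. This covers motilities which vanish or blow up on the faces of the orthant, such as $a(s)=s^{\pm k}$.

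## 5. Proof of uniqueness in Theorem 1.2

We compare the potentials of two solutions in $L^\infty$. In this norm the modulus of continuity enters without loss.

**Proof of Theorem 1.2.** Let $u$ and $v$ be two solutions with datum $u^0$, and fix $T>0$. By Theorem 1.1(i), $\tilde u$ and $\tilde v$ stay in a bounded set on $[0,T]$. Let $\omega$ be an Osgood modulus for $(a_1,\dots,a_I)$ on this set.

Let $D_i=\psi_i[u]-\psi_i[v]\in\mathcal W$, with $\psi_i$ as in Section 4. Then $D_i(0)=0$ and $\Delta D_i=v_i-u_i$, so that

$$\partial_tD_i-a_i(\tilde u)\Delta D_i=\big(a_i(\tilde v)-a_i(\tilde u)\big)v_i.$$

By (4.1), $\|\tilde u_i-\tilde v_i\|_\infty\le2\delta_i^{-1}\|D_i\|_\infty$ at each time. Put $d(t)=\|\tilde u(t)-\tilde v(t)\|_\infty$. Lemma 2.2(a) and estimate (4.4) for $v$ give

$$d(t)\le X(t):=C\int_0^ts^{\nu-1}\omega(d(s))\,ds.$$

For $\eta>0$ we thus have $X'\le Ct^{\nu-1}\omega(\eta+X)$. Hence

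$$\int_\eta^{\eta+X(T)}\frac{dr}{\omega(r)}\le\frac{CT^\nu}\nu.$$

Letting $\eta\to0$, Osgood's condition forces $X(T)=0$. So $\tilde u=\tilde v$, and $u=v$. ∎

## 6. Proof of optimality in Theorem 1.3

In (a) and (c), the function $Z$ is a Neumann eigenfunction, with $-\Delta Z=\lambda Z$, $\lambda>0$ and $\|Z\|_\infty=1$. We use the affine coordinates

$$\xi_j(r)=2(1+\delta_j\lambda)(r_j-1).$$

They are chosen so that $u_j=1+\frac12cZ$, with $c$ independent of $x$, gives $\xi_j(\tilde u)=cZ$.

**Proof of (a).** We prescribe a concentrating density $u_1$. The other two species solve heat equations, and their values encode $t$ and $|x|$.

*Step 1: the auxiliary species.* Take $Z$ radial. It is the average of $\cos(\sqrt\lambda\,x\cdot\theta)$ over unit vectors $\theta$. Thus $Z<1$ away from the origin, and $Z(x)=\hat Z(|x|^2)$ with $\hat Z$ entire, $\hat Z(0)=1$ and $\hat Z'(0)<0$.

Fix $\ell_0\in(0,\frac12]$ so small that $\hat Z>0$ and $\hat Z'<0$ on $[-\ell_0^2,\ell_0^2]$, and that $Z(x)\le\hat Z(\ell_0^2)$ for $\ell_0\le|x|\le1$. Set

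$$a_2=1,\qquad a_3=2,\qquad u_2=1+\tfrac12e^{-\lambda t}Z,\qquad u_3=1+\tfrac12e^{-2\lambda t}Z.$$

These functions solve the second and third equations of (1.1).

*Step 2: the concentrating species.* Let $\ell$ solve $\ell'=-\ell^{N-1}$ with $\ell(-2)=\ell_0$. For $t\ge-1$, the quantity $t+2$ is comparable to $\ell^{2-N}$ if $N\ge3$, and to $\log(1/\ell)$ if $N=2$.

Let $q\in C_c^\infty(-1,1)$ be even, nonincreasing on $[0,1)$, and equal to $\frac12$ near $0$. The function $k=2|q'|$ is smooth. Define

$$u_1=1+\ell^{-N}k(|x|^2/\ell^2),\qquad\mathcal A(t,\sigma)=\frac{1-q(\sigma/\ell^2)}{1+\ell^{-N}k(\sigma/\ell^2)},\qquad\ell=\ell(t).$$

Then $c\ell^N\le\mathcal A\le1$, and $\mathcal A=1$ for $|\sigma|\ge\ell^2$. Direct differentiation gives

$$\nabla\big[\mathcal A(t,|x|^2)u_1\big]=\ell^{N-2}x\,(u_1-1),\qquad\partial_tu_1=-\frac{\ell'}\ell\operatorname{div}\big[x\,(u_1-1)\big].$$

Hence $\partial_tu_1=\Delta[\mathcal A(t,|x|^2)u_1]$, with zero flux on $\partial\Omega$.

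The function $u_1-1\ge0$ has a fixed positive mass and is supported in $\{|x|\le\ell(t)\}$. By (2.2) and (2.4), there is $c_1>0$ such that

$$\tilde u_1(t,x)\ge c_1(t+2)\qquad\text{for }t\ge0,\ |x|\le\ell(t).\tag{6.1}$$

*Step 3: the motility $a_1$.* Let $\mathcal O\subset\mathbb R^3$ be the open set defined by

$$\xi_2>0,\qquad\xi_3>0,\qquad\xi_2/\xi_3>e^{-2\lambda},\qquad\xi_2^2/\xi_3\in\hat Z\big((-\ell_0^2,\ell_0^2)\big).$$

On $\mathcal O$, put

$$\mathsf t=\lambda^{-1}\log(\xi_2/\xi_3),\qquad\mathsf s=\hat Z^{-1}(\xi_2^2/\xi_3).$$

Then $(r_1,\mathsf t,\mathsf s)$ is a diffeomorphism from $\mathcal O$ onto $\mathbb R\times(-2,\infty)\times(-\ell_0^2,\ell_0^2)$.

Let $\eta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. We define $a_1=1$ outside $\mathcal O$, and

$$a_1(r)=1+\eta(\mathsf t+1)\,\eta\Big(\frac{r_1}{c_1(\mathsf t+2)}\Big)\big(\mathcal A(\mathsf t,\mathsf s)-1\big)\qquad\text{on }\mathcal O.$$

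Wherever $a_1\ne1$, we have

$$1\le\mathsf t+2\le2r_1/c_1,\qquad|\mathsf s|\le\ell(-1)^2<\ell_0^2.$$

For bounded $r_1$ these conditions define a compact subset of $\mathcal O$, so $a_1\in C^\infty$. At the same points, $1\geq a_1\ge\mathcal A\ge c\,\ell(\mathsf t)^N$. Therefore $a_1\ge c(1+r_1)^{-N/(N-2)}$ on $[0,\infty)^3$ if $N\ge3$, and $a_1\ge ce^{-Cr_1}$ if $N=2$.

*Step 4: conclusion.* We check that $a_1(\tilde u)=\mathcal A(t,|x|^2)$ for $t\ge0$.

- If $|x|\ge\ell_0$, then $\tilde u\notin\mathcal O$, and both sides equal $1$.
- If $|x|<\ell_0$, then $\tilde u\in\mathcal O$, with $\mathsf t=t$ and $\mathsf s=|x|^2$. Either $|x|>\ell(t)$ and both sides equal $1$, or $|x|\le\ell(t)$ and both cut-offs equal $1$ by (6.1).

So $u$ solves (1.1), and (6.1) gives its growth. For $N=2$, we reach any prescribed $\chi$ by replacing $u$ with $Lu$ and $a_i$ with $a_i(\cdot/L)$, for $L$ large. ∎

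**Proof of (b).** Here $\gamma=a_1$. Suppose that a solution exists whose datum is a Dirac mass at $x_0\in\Omega$. Lemma 3.2 uses only (1.3), so (3.2) holds with $s=0$. Therefore

$$\psi(t):=\phi(0)-\int_0^tB\le\phi(t)\le\kappa\tilde u(t).$$

Since $a_1$ is nonincreasing, $-\partial_t\psi=B\le\gamma(\psi^+/\kappa)\,u$.

Put $\Gamma_1(r)=\int_0^{r^+}d\sigma/\gamma(\sigma/\kappa)$. Then $-\partial_t\Gamma_1(\psi)\le u$. We integrate over $Q_1$. As $\phi(1)$ is bounded, we obtain

$$\int_0^\infty\frac{|\{\phi(0)>r\}|}{\gamma(r/\kappa)}\,dr=\int_\Omega\Gamma_1(\phi(0))\le m+\int_\Omega\Gamma_1(\phi(1))<\infty.$$

By (2.4), $|\{\phi(0)>r\}|\ge cr^{-N/(N-2)}$ for large $r$. Hence (H2) holds, a contradiction. ∎

**Proof of (c).** We replace $\omega$ by a multiple of $\min(\omega(r),\sqrt r)$, which is still not Osgood. We may thus assume that $\omega(1)=1$ and $\omega(r)\le C\sqrt r$. Define

$$S(z)=\omega\big(\min(z,1-z)^+\big),\qquad\Phi(\xi_1,\xi_2)=\xi_2\,S(\xi_1/\xi_2),\qquad\Phi(\xi_1,0)=0.$$

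We claim that $\Phi$ has modulus of continuity $C\omega$ on $[-1,1]^2$. For $\xi_2>0$ we have $\Phi=\xi_2\,\omega(d/\xi_2)$, where $d=\min(\xi_1,\xi_2-\xi_1)^+\le\xi_2$ is a Lipschitz function of $\xi$. Consider $s\,\omega(d/s)$ on the triangle $0\le d\le s\le1$. By concavity:

- changing $d$ by $h$ changes it by at most $s\,\omega(h/s)\le\omega(h)$;
- increasing $s$ by $h$ increases it by an amount between $0$ and $h\,\omega(1)\le\omega(h)$.

Since $\Phi$ is odd and $|\Phi|\le|\xi_2|$, the claim follows.

Set $a_2=1$ and

$$a_1=1-\frac{\Phi(\xi)}{2(2+\xi_1)}\qquad\text{for }\xi\in[-1,1]^2.$$

We extend $a_1$ by composing with the projection onto this square. It takes values in $[\frac12,\frac32]$ and has modulus $C\omega$.

For a $C^1$ function $z:[0,\infty)\to[0,1]$, let

$$u_1=1+\tfrac12z(t)e^{-\lambda t}Z,\qquad u_2=1+\tfrac12e^{-\lambda t}Z.$$

Then $a_1(\tilde u)u_1=u_1-\frac14S(z)e^{-\lambda t}Z$. Hence $u$ solves (1.1) with datum $(1,1+\frac12Z)$ if and only if

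$$z'=\tfrac\lambda2S(z),\qquad z(0)=0.$$

Since $\int_0^1dr/\omega(r)<\infty$, for every $t_0\ge0$ this equation has a solution with values in $[0,1]$ that vanishes exactly on $[0,t_0]$. This gives a continuum of solutions of (1.1). ∎

**Remark 6.1.** The examples in (a) and (c) use several species. They do not decide whether (H1) or Osgood's condition can be weakened when $I=1$. In particular, the question of [9] is answered here for systems only. We also make no claim about uniqueness for general measure data when $N\ge2$, or about motilities that vanish inside $(0,\infty)^I$.

## References

[1] M. Bendahmane, T. Lepoutre, A. Marrocco, B. Perthame, *Conservative cross diffusions and pattern formation through relaxation*, J. Math. Pures Appl. 92 (2009), 651–667.

[2] H. Bouton, L. Desvillettes, H. Dietert, *Global strong solutions for the triangular Shigesada–Kawasaki–Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions*, arXiv:2503.08186.

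[3] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[4] R. Denk, M. Hieber, J. Prüss, *Optimal $L^p$–$L^q$-estimates for parabolic boundary value problems with inhomogeneous data*, Math. Z. 257 (2007).

[5] K. Fujie, J. Jiang, *Global existence for a kinetic model of pattern formation with density-suppressed motilities*, J. Differential Equations 269 (2020).

[6] K. Fujie, J. Jiang, *Boundedness of classical solutions to a degenerate Keller–Segel type model with signal-dependent motilities*, Acta Appl. Math. 176 (2021), article 3.

[7] J. Jiang, Ph. Laurençot, *Global existence and uniform boundedness in a chemotaxis model with signal-dependent motility*, J. Differential Equations 299 (2021); arXiv:2101.10666.

[8] J. Jiang, Ph. Laurençot, *Global bounded classical solutions to a parabolic-elliptic chemotaxis model with local sensing and asymptotically unbounded motility*, arXiv:2303.05087.

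[9] J. Jiang, Ph. Laurençot, Y. Zhang, *Global existence, uniform boundedness, and stabilization in a chemotaxis system with density-suppressed motility and nutrient consumption*, Comm. Partial Differential Equations 47 (2022); arXiv:2106.02368.

[10] T. Lepoutre, M. Pierre, G. Rolland, *Global well-posedness of a conservative relaxed cross diffusion system*, SIAM J. Math. Anal. 44 (2012); arXiv:1203.5989.

[11] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[12] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[13] O. A. Manita, M. S. Romanov, S. V. Shaposhnikov, *On uniqueness of solutions to nonlinear Fokker–Planck–Kolmogorov equations*, arXiv:1407.8047.

[14] N. Shigesada, K. Kawasaki, E. Teramoto, *Spatial segregation of interacting species*, J. Theoret. Biol. 79 (1979), 83–99.

[15] Y. Xiao, J. Jiang, *Global existence and uniform boundedness in a fully parabolic Keller–Segel system with non-monotonic signal-dependent motility*, arXiv:2206.12196.
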